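# Deciding universal CTL definability, and the exact domain of the CLLT Galois connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, Zhang and Zhang established a Galois connection between a safety logic ℓ and a syntactic fragment of their process calculus CLLT. We determine the largest set of terms to which this connection extends and show that it is decidable. The algorithm comes from a general theorem: it is decidable whether two μ-calculus properties can be separated by a formula of universal CTL, or of any logic generated by finitely many universal ω-regular path modalities. In particular, definability in universal CTL is decidable for arbitrary μ-calculus formulas. This was previously known for linear-time inputs. In contrast, we show that definability in universal CTL\* is undecidable, already for CTL\* inputs.

## 1. Introduction

We write ∀CTL and ∀CTL\* for the universal fragments of CTL and CTL\*.

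### Previous results

Lüttgen and Vogler [2] embedded a logic ℓ, the action-based safety fragment of ∀CTL, into Logic LTSs ordered by ready simulation ⊑. Zhu, Zhang and Zhang [1] realised this embedding as a map φ ↦ [φ] into the calculus CLLT.

Their main results on the link between the two formalisms are Theorems 8.2 and 8.3 of [1]. These concern a fragment T⁻ without parallel composition and with only two special forms of external choice. For each p ∈ T⁻ they construct a formula φ = p\* such that

- **(E1)** for all terms q: q ⊑ p iff q ⊨ φ;
- **(E2)** for all ψ ∈ ℓ: p ⊑ [ψ] iff φ ⊨ ψ.

Condition (E1) says that φ is *characteristic* for p, and (E2) is the Galois connection. The follow-up [3] encodes formulas in a calculus with recursion. None of these papers determines which processes have characteristic formulas.

That question is a definability problem. Maidl [4] characterised the LTL properties definable in ∀CTL, and Bojańczyk [5] proved this class decidable. Benerecetti et al. [6] recently decided definability of LTL properties in CTL with past. For arbitrary μ-calculus inputs, definability and separability in basic modal logic are decidable [7, 8]. I know of no earlier algorithm for ∀CTL-definability of general branching-time properties, or for ∀CTL-separability.

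### New results

Let the action set Act be finite, as in [1, §8]. Let 𝒟 be the set of CLLT terms that have a characteristic formula in ℓ.

**Theorem 1.**

- (a) For every term p and formula φ, conditions (E1) and (E2) are equivalent. Hence 𝒟 is the largest set of terms to which the Galois connection extends.
- (b) Membership in 𝒟 is decidable, and a characteristic formula is computable for each p ∈ 𝒟. Moreover, given terms p and q, it is decidable whether p ⊑ [φ] ⊑ q for some φ ∈ ℓ.
- (c) 𝒟 contains every term without parallel composition, and is closed under every CLLT operator other than ∥_A.
- (d) If |Act| ≥ 2, then for every A ⊆ Act the set 𝒟 is not closed under ∥_A.

Since [φ] ∈ T⁻, part (b) also decides whether an arbitrary term is equivalent to one in T⁻. It follows from the central result of this paper, whose terminology is defined in §2.

**Theorem 2.** Given a finite set Π of universal path modalities and parity tree automata 𝒜 and ℬ, one can decide in doubly exponential time whether some formula of 𝓛(Π) is true throughout L(𝒜) and false throughout L(ℬ). If such a separator exists, one of least nesting depth is computable, and its depth is at most doubly exponential.

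In particular, ∀CTL-separability and ∀CTL-definability are decidable for μ-calculus formulas, and hence for CTL\* and CTL formulas. The same holds for ℓ.

The finiteness of Π cannot be dropped.

**Theorem 3.** It is undecidable whether a given CTL\* formula is equivalent to a ∀CTL\* formula.

Equivalence is always over all structures, with no bound on branching. I do not claim that the complexity in Theorem 2 is optimal.

**Sources of ideas.** The fair structure in §3 is related to the maximal models of Grumberg and Long [9]. Reducing definability to boundedness follows the approach of, among others, Colcombet and Löding [10]. Lemma 6 adapts Bojańczyk's game proof of limitedness [11]. Theorem 3 is a reduction from a theorem of Kuperberg [15]. Lemma 7 is a uniform version of the "F-hole" arguments of [1].

## 2. Definitions

### Structures

A *signature* consists of finite sets Act and Σ and a map I: Σ → 2^Act. A *structure* is a set of states with a labelling λ into Σ and relations →_a for a ∈ Act. We require that v has an a-successor iff a ∈ I(λ(v)). Two cases matter:

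- *Kripke structures*: Σ = 2^AP, and there is one action, which is always enabled.
- *Ready structures*: Σ = 2^Act, and I is the identity.

A *simulation* relates only states with equal labels, and whenever it relates x to y, each x →_a x′ is matched by some y →_a y′ with x′ related to y′. We write x ≼ y if some simulation relates x to y. The two states may belong to different structures.

### Logics

A k-ary *universal path modality* M consists of:

- a finite set Z with transitions z →_a z′;
- subsets Z₀, Fin and Inf of Z;
- a set g(z) ⊆ {1,…,k} for each z ∈ Z.

A *trace* from (v₀,z₀) is a sequence (v₀,z₀), a₀, (v₁,z₁), a₁, … with v_j →_{a_j} v_{j+1} and z_j →_{a_j} z_{j+1}. It must either be finite and end in Fin, or be infinite and visit Inf infinitely often. We define:

> v ⊨ M(φ₁,…,φ_k) iff every trace from (v,z) with z ∈ Z₀ has a position j and an index i ∈ g(z_j) such that v_j ⊨ φ_i.

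The logic 𝓛(Π) is generated from the labels σ ∈ Σ by finite conjunctions, finite disjunctions and the modalities in Π. The empty conjunction and disjunction are tt and ff. The *depth* of a formula is its nesting depth of modalities.

Modalities are monotone in their arguments. Traces lift along simulations, so induction on φ gives

$$x\preccurlyeq y\ \text{ and }\ y\models\varphi\quad\Longrightarrow\quad x\models\varphi.\tag{1}$$

The usual modalities are obtained with Z = {z,z′} and Fin = {z′}.

- For [a]φ, take Z₀ = {z}, the transition z →_a z′, g(z) = ∅, g(z′) = {1} and Inf = ∅.
- For the weak until φ W ψ, take Z₀ = Z, transitions z → z and z → z′ on every action, g(z) = {2}, g(z′) = {1,2} and Inf = ∅.
- For A(φ U ψ), change the previous example to Inf = {z}.

On Kripke structures these three modalities generate ∀CTL. On ready structures, the modalities [a] and W generate ℓ. Indeed, the atoms en(a) and dis(a) of ℓ are disjunctions of labels, each label is a conjunction of such atoms, and □φ is φ W ff.

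### Automata

A *parity tree automaton* 𝒜 has a finite set Q of states with priorities, a set of initial states, and a set of transitions (q,σ,D). Here D ⊆ Act × Q has first projection I(σ).

A *run* is a tree-shaped structure in which each node v carries a transition (q_v, λ(v), D_v) such that

D_v = {(a,q_w) : v →_a w}.

It is *accepting* if every infinite branch satisfies the parity condition. The class L(𝒜) consists of the states bisimilar to the root of an accepting run whose root state is initial.

These are the μ-automata of Janin and Walukiewicz, who showed that every μ-calculus formula can be effectively translated into an equivalent one [12]. In Theorem 2, the signature, the modalities and the automata are all given explicitly.

## 3. Strongest consequences of bounded depth

Fix 𝒜 and Π. Let S be the set of transitions that occur at the root of some accepting run, with any root state. Let S₀ contain those whose state is initial. Make S a structure by putting

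λ(q,σ,D) = σ, and (q,σ,D) →_a (q′,σ′,D′) iff (a,q′) ∈ D.

Call a path in S *fair* if it is finite or satisfies the parity condition. A trace is fair if its underlying path is.

For X₁,…,X_k ⊆ S, write s ⊩ M(X₁,…,X_k) if every fair trace from (s,z) with z ∈ Z₀ has a position j and an i ∈ g(z_j) such that s_j ∈ X_i. Define

$$
\begin{aligned}
\chi_0(s)&=\lambda(s),\qquad\qquad \chi_n(X)=\bigvee_{s\in X}\chi_n(s),\\
\chi_{n+1}(s)&=\lambda(s)\wedge\bigwedge_{s\Vdash M(X_1,\dots,X_k)}M\bigl(\chi_n(X_1),\dots,\chi_n(X_k)\bigr).
\end{aligned}
$$

The conjunction is finite because Π is finite.

**Lemma 4.** The formula χ_n(S₀) has depth at most n and holds throughout L(𝒜). It implies every formula of depth at most n that holds throughout L(𝒜).

*Proof.* Paths in an accepting run project to fair paths in S. By induction on n, every node of an accepting run that carries s therefore satisfies χ_n(s). With (1), this proves the first assertion.

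For the second, we construct accepting runs U_n(s) whose root u_n(s) carries s. Let U₀(s) be any such run.

To build U_{n+1}(s), take a root carrying s. For every fair path from s, attach a separate branch spelling that path, so that these branches share only the root. Call this tree the *skeleton*. At every skeleton node, carrying s′ say, graft a copy of U_n(s′) by identifying its root with that node.

At a skeleton node carrying (q,σ,D), the grafted children realise all of D, and the skeleton children realise only members of D. So the result is a run. It is accepting, because an infinite branch either is a skeleton branch or eventually stays in one graft. Also,

$$u_n(s')\preccurlyeq v\quad\text{for every skeleton node $v$ of $U_{n+1}(s)$ carrying $s'$.}\tag{2}$$

We claim that if φ has depth at most n and u_n(s) ⊨ φ, then χ_n(s) implies φ. Use induction on n and, within it, on φ. Labels, conjunctions and disjunctions are immediate.

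For φ = M(φ₁,…,φ_k), put X_i = {s′ : u_{n−1}(s′) ⊨ φ_i}. A fair trace from (s,z) with z ∈ Z₀ can be copied onto a skeleton branch of U_n(s). Since u_n(s) ⊨ φ, the j-th node of this branch satisfies φ_i for some j and some i ∈ g(z_j). By (1) and (2), s_j ∈ X_i. Thus s ⊩ M(X₁,…,X_k).

By induction, χ_{n−1}(X_i) implies φ_i. By monotonicity, the corresponding conjunct of χ_n(s) implies φ. This proves the claim.

The lemma follows because u_n(s) ∈ L(𝒜) for every s ∈ S₀. ∎

It remains to decide whether χ_n(S₀) is false throughout L(ℬ) for some n.

## 4. Proof of Theorem 2

Delete all states and transitions of ℬ that occur in no accepting run. If no initial state remains, tt is a separator. Otherwise every remaining state has a transition.

### 4.1 Obligations

An *obligation* is a tuple o = (M,X₁,…,X_k,z), where M ∈ Π, X_i ⊆ S, and z is a state of M. Obligations inherit their transitions and their membership in Fin and Inf from z, with the other components held fixed. Put

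- Ex(o) = ⋃_{i∈g(z)} X_i;
- start(s) = {(M,X₁,…,X_k,z) : s ⊩ M(X₁,…,X_k) and z ∈ Z₀}.

Add one more obligation o_\* ∈ Fin, with no transitions and with Ex(o_\*) = S₀. The total number N of obligations is at most exponential in the input size.

Write v ⊨_m o if every trace from (v,o) has a position j with v_j ⊨ χ_m(Ex(o_j)). The definitions give three facts.

- **(O1)** v ⊨_m o_\* iff v ⊨ χ_m(S₀).
- **(O2)** v ⊨ χ_{m+1}(s) iff λ(v) = λ(s) and v ⊨_m o for all o ∈ start(s).
- **(O3)** Suppose v ⊨_m o and v ⊭ χ_m(Ex(o)). Then o ∉ Fin, and v′ ⊨_m o′ whenever v →_a v′ and o →_a o′.

### 4.2 The game for a fixed depth

Two players, Builder and Pathfinder, play rounds j = 0,1,….

1. Builder chooses a transition (q_j,σ_j,D_j) of ℬ, where q₀ must be initial. He also chooses a partial function f_j on obligations with f_j(o) ∈ Ex(o).
2. If D_j is empty, the play ends. Otherwise Pathfinder chooses (a_j,q_{j+1}) ∈ D_j.

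A play determines a weighted graph with vertices (j,o) and *source* (0,o_\*).

- If f_j(o) is undefined, there is an edge of weight 0 from (j,o) to (j+1,o′) whenever o →_{a_j} o′. The vertex (j,o) is *faulty* if o ∈ Fin.
- If f_j(o) = s, there is an edge of weight 1 from (j,o) to (j,o′) for each o′ ∈ start(s). The vertex (j,o) is *faulty* if λ(s) ≠ σ_j.

A *refutation* is a path of finite total weight from the source that either ends in a faulty vertex, or is infinite and visits Inf infinitely often.

Pathfinder wins a play of the game G_n if it is infinite and violates the parity condition of ℬ, or if it has a refutation of weight at most n.

**Lemma 5.** Builder wins G_n iff some state in L(ℬ) satisfies χ_n(S₀).

*Proof.* Fix a winning strategy for Builder. The histories that follow it and end with one of his moves form an accepting run of ℬ with an initial root state.

For a node v in round j, call o *c-reachable at v* if some path of weight at most c leads from the source to (j,o). This depends only on the history v. We prove by induction on m ≤ n:

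> If o is (n−m)-reachable at v, then v ⊨_m o.

Take a trace from (v,o), index its positions by rounds, and extend its underlying history to a complete play following the strategy. If f_i(o_i) were undefined at every position, the trace would be a path of weight 0 completing a refutation of weight at most n. This is impossible.

So let i be the first position at which f_i(o_i) = s is defined. Then o_i is (n−m)-reachable at v_i. Hence (i,o_i) is not faulty, and λ(v_i) = λ(s). If m > 0, each o′ ∈ start(s) is (n−m+1)-reachable at v_i, so v_i ⊨_{m−1} o′ by induction. By (O2), or by the definition of χ₀, we obtain v_i ⊨ χ_m(s). As s ∈ Ex(o_i), the statement follows.

Taking m = n and using (O1), we see that the root satisfies χ_n(S₀).

Conversely, by (1) there is an accepting run of ℬ, with initial root state, whose root satisfies χ_n(S₀). For a node v let r(v,o) be the largest m ≤ n such that v ⊨_m o, or −1 if there is none.

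Builder follows this run. At v he plays its transition. If m = r(v,o) ≥ 0 and v ⊨ χ_m(s) for some s ∈ Ex(o), he sets f(o) to be such an s. Otherwise he leaves f(o) undefined. After Pathfinder's move he passes to a corresponding child. The parity condition then holds.

By (O2) and (O3):

- a vertex with r ≥ 0 is not faulty;
- an edge of weight 0 from such a vertex does not decrease r;
- an edge of weight 1 from a vertex with r ≥ 1 decreases r by at most 1.

The source has r = n. So r ≥ 0 along every path of weight at most n from the source, and no such path ends in a faulty vertex.

On an infinite refutation of weight at most n, eventually all edges have weight 0 and r has a constant value m ≥ 0. This tail is a trace from some (v,o) with v ⊨_m o. But f is undefined all along it, so no position satisfies χ_m(Ex(o_j)). This is a contradiction. ∎

The game G_n is ω-regular and therefore determined. By Lemmas 4 and 5,

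$$\text{a separator of depth at most $n$ exists}\iff\text{Pathfinder wins }G_n,\tag{3}$$

and in that case χ_n(S₀) is a separator.

### 4.3 Removing the bound

The game H has the same moves, with one addition. After Builder's move in round j, including a final round, Pathfinder *marks* some of the edges that end in round j. She wins if both of the following hold:

- **(H1)** Every marked path from the source has finite weight.
- **(H2)** The play is infinite and violates the parity condition, or it has a marked refutation.

This game is also ω-regular, so its winner has a finite-memory winning strategy by the Büchi–Landweber theorem. We take the memory state at the end of a round to include the moves of that round.

**Lemma 6.** If Pathfinder wins some G_n, she wins H. If she wins H with κ memory states, she wins G_n for n = (κN+1)N.

*Proof.* Suppose she wins G_n. Let d(x) be the least weight of a path from the source to the vertex x. For vertices of round j, this value is known once Builder has moved in that round.

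She follows her strategy for G_n, and marks an edge x → y of weight w exactly when

d(x) + w = d(y) ≤ n.

Every marked path from the source then has weight at most n, which gives (H1).

Every vertex with d ≤ n is reached by a marked path, namely a path of least weight. So a finite refutation of weight at most n can be replaced by a marked one. On the weight-0 tail of an infinite refutation of weight at most n, the value d is non-increasing and hence eventually constant. From that point on the tail is marked, and a marked path reaches it. Thus (H2) holds.

Now fix a winning strategy for H with κ memory states. Consider a finite marked path from the source in a play that follows this strategy.

Within one round, the path uses fewer than N edges of weight 1. Otherwise it repeats a vertex and contains a marked cycle of positive weight, contradicting (H1).

Suppose it uses edges of weight 1 in more than κN+1 rounds. Then there are two such rounds j < j′, neither of them the last round of the play, such that:

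- the memory states at the ends of rounds j and j′ are equal;
- the last vertices of the path in these rounds are (j,o) and (j′,o), for the same o.

Let Builder play as before up to round j, and then repeat his moves of rounds j+1,…,j′ forever. These moves are legal, and Pathfinder's answers and marks repeat. The segment from (j,o) to (j′,o) has positive weight and uses only edges that end in the repeated rounds. Its copies therefore form a marked path of infinite weight, contradicting (H1).

So every marked path from the source has weight at most (κN+1)N. By (H2), the same strategy with its marks ignored wins G_{(κN+1)N}. ∎

### 4.4 The algorithm

By (3) and Lemma 6, a separator exists iff Pathfinder wins H.

Let t be N plus the input size. Computing S is an emptiness problem for parity tree automata. Each instance of ⊩ is an emptiness problem for a finite graph with one Büchi and one parity condition. So the arena of H can be constructed in time 2^{poly(t)}.

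Pad finite plays with a dummy letter. Condition (H2) and the negation of (H1) are each recognised by a nondeterministic Büchi automaton with poly(t) states. The automaton guesses a parity violation or a marked path, as appropriate. For a path it stores the current obligation and a bounded number of flags. Paths and cycles inside a round are checked within a single transition.

Determinisation [13] gives two parity automata with 2^{poly(t)} states and poly(t) priorities. Thus H reduces to a Streett game with 2^{poly(t)} vertices and poly(t) pairs. A Streett game with v vertices and k pairs can be solved in time (vk)^{O(k)}, and the Streett player needs at most k^{O(k)} memory states in addition to the current vertex [14].

Both the running time and the depth bound of Lemma 6 are therefore 2^{poly(t)}, which is doubly exponential in the input size. If a separator exists, solve G₀, G₁, … until Pathfinder first wins some G_n, and output χ_n(S₀).

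Finally, a μ-calculus formula is definable in 𝓛(Π) iff it can be separated from its negation. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

State formulas of ∀CTL\* are built from literals by ∧, ∨ and Aψ. Path formulas ψ are built from state formulas by ∧, ∨, X, U and G.

This is a logic 𝓛(Π) with Π infinite. Given a negation-free LTL formula ψ in k variables, take a Büchi automaton for ¬ψ in which each state z reads a single letter c_z ⊆ {1,…,k}, and let g(z) be the complement of c_z. Since ψ is monotone, the resulting modality is Aψ.

Let FO⁺ be first-order logic on finite words over an alphabet 2^P, with the order available and the predicates p ∈ P occurring only positively. We use three known results.

- It is undecidable whether the language of a given first-order sentence is FO⁺-definable (Kuperberg [15, Theorem 6.1 and the remark after it]).
- First-order sentences on finite words translate effectively into future-time LTL (Kamp's theorem; see [17]).
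- Every FO⁺-definable language is definable in future-time LTL without negation (Kuperberg and Moreau [16]).

We write LTL in negation normal form, using U, G, strong next X and weak next X̃. The empty word does not affect FO⁺-definability, so we ignore it.

Let L ⊆ (2^P)⁺ be first-order definable, and put AP = P ∪ {main, end}. For a state v let

c(v) = {p ∈ P : v ⊨ AX¬p}.

Let Φ_L be the following property of a state v₀:

> For every path v₀…v_n with n ≥ 1 on which v₀,…,v_{n−1} satisfy main and v_n satisfies end ∧ ¬main, the word c(v₀)…c(v_{n−1}) belongs to L.

If the LTL formula θ defines L, then Φ_L is expressed by

A( ¬main ∨ G main ∨ (main U (¬main ∧ ¬end)) ∨ θ′ ).

The translation θ ↦ θ′ commutes with ∧ and ∨, and is otherwise given by:

- p′ = AX¬p and (¬p)′ = EXp;
- (Xθ)′ = X(main ∧ θ′) and (X̃θ)′ = X(¬main ∨ θ′);
- (θ₁ U θ₂)′ = (main ∧ θ₁′) U (main ∧ θ₂′);
- (Gθ)′ = θ′ U ¬main.

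So a CTL\* formula for Φ_L is computable. If L is FO⁺-definable, θ can be chosen without negation, and Φ_L is ∀CTL\*-definable. It remains to prove the converse.

For w = c₀…c_{n−1}, define a Kripke structure C_w. It has states 0,…,n−1 labelled {main}. For each u ∈ P ∪ {end} it has a state u labelled {u}, with a self-loop. The other edges are

- j → j+1 for j < n−1;
- n−1 → end;
- j → p for each p ∈ P∖c_j.

Then c(j) = c_j, so state 0 satisfies Φ_L iff w ∈ L.

Every infinite path from a position x has the form x, x+1, …, y, u, u, …. We translate each ∀CTL\* state formula φ into an FO⁺ formula φ°(x) expressing its truth at x. Simultaneously, we translate each path formula ψ into FO⁺ formulas ψ^u(x,y) expressing its truth on that path.

Let ψ[u] be the truth value of ψ on u^ω, which does not depend on w. Literals translate to constants, both translations commute with ∧ and ∨, and φ^u(x,y) = φ°(x) for state formulas. The remaining clauses are

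$$
\begin{aligned}
(\mathsf X\psi)^u(x,y)={}&(x=y\wedge\psi[u])\vee\exists z\,(z=x+1\le y\wedge\psi^u(z,y)),\\
(\mathsf G\psi)^u(x,y)={}&\psi[u]\wedge\forall z\in[x,y]\ \psi^u(z,y),\\
(\psi_1\mathsf U\psi_2)^u(x,y)={}&\exists z\in[x,y]\,\bigl(\psi_2^u(z,y)\wedge\forall t\in[x,z)\ \psi_1^u(t,y)\bigr)\\
&\vee\bigl(\psi_2[u]\wedge\forall t\in[x,y]\ \psi_1^u(t,y)\bigr),\\
(\mathsf A\psi)^\circ(x)={}&\forall y\ge x\,\Bigl(\bigl((\exists z\ z>y)\vee\psi^{\rm end}(x,y)\bigr)\wedge\bigwedge_{p\in P}\bigl(p(y)\vee\psi^p(x,y)\bigr)\Bigr).
\end{aligned}
$$

All letter predicates occur positively. If φ defines Φ_L, then φ° evaluated at the first position defines L in FO⁺.

Thus Φ_L is ∀CTL\*-definable iff L is FO⁺-definable, and Theorem 3 follows. ∎

## 6. Proof of Theorem 1

### 6.1 Terms as classes of states

We use the syntax and rules of [1]. A term is *stable* if it has no τ-step, and *consistent* if it is not in the inconsistency predicate F. Write p ⇒ p′ for a sequence of zero or more τ-steps. Besides the descriptions of individual operators in [1, Lemmas 3.1–3.3], we use the following facts.

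- **(S1)** A term is in F iff it has a well-founded derivation of inconsistency [1, Theorem 3.1].
- **(S2)** A term with a τ-step has no visible step. A consistent term has a consistent α-derivative for each enabled α, and reaches a stable consistent term by ⇒ [1, Theorem 3.2].
- **(S3)** If p ⇒ v with v stable and consistent, then p is consistent [1, Lemma 3.6].

Let V be the set of stable consistent terms, and put st(p) = {v ∈ V : p ⇒ v}. Label each v ∈ V by its ready set. Put v →_a w if w ∈ st(p) for some a-derivative p of v. By (S2), V is a ready structure.

For a set Y of states, let ↓Y be the class of states x of arbitrary ready structures such that x ≼ y for some y ∈ Y. Put ⟦p⟧ = ↓st(p), and let ‖φ‖ be the class of states satisfying φ. Definitions 2.2 and 8.1 and Lemma 8.1 of [1], together with (S3) and (1), give

$$p\sqsubseteq q\iff[\![p]\!]\subseteq[\![q]\!],\qquad p\models\varphi\iff[\![p]\!]\subseteq\|\varphi\|.\tag{4}$$

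Terms can have infinitely many derivatives. To apply Theorem 2, we need a finite description of ⟦p⟧.

Call a term *special* if its top operator is ∧, ♯, △ or ⊙. Its *active operands* are both operands for ∧, and the first operand otherwise. The τ-steps of a special term are those of its active operands. The visible steps are as follows.

- A conjunction synchronises the steps of its operands.
- If r has an a-step to r′, then r△p has an a-step to (r′∧p)△p.
- If r has an a-step to r′, then r⊙(pϖq) has a-steps to r′∧q and to (r′∧p)⊙(pϖq).

The term ♯p has exactly the steps of p△p. All derivatives of special terms are special.

Inconsistency of a special term u can be derived in only three ways:

- an active operand is inconsistent;
- u is a stable conjunction whose operands have different ready sets;
- for some enabled α, all α-derivatives of u are inconsistent (rule Rp₁₆).

**Lemma 7.** Let R relate states to stable special terms. Suppose that whenever x R v:

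1. every active operand w of v lies in V and satisfies x ≼ w;
2. if x →_a x′, then v has an a-derivative u′ with u′ ⇒ v′, where either x′ R v′, or v′ ∈ V and x′ ≼ v′.

Then x R v implies v ∈ V and x ≼ v.

*Proof.* By condition 1, if x R v then the ready set of v is λ(x).

Suppose there is an inconsistent special term u with u ⇒ v and x R v for some x and v. Choose one whose derivation of inconsistency has least height. Each active operand of u reaches an active operand of v by ⇒, so it is consistent by (S3). If u is a stable conjunction, then u = v and its operands have equal ready sets. So the last rule is Rp₁₆, for some α.

If α = τ, the next term on the way from u to v contradicts minimality. Otherwise u = v by (S2), and x has an α-successor x′. The derivative u′ given by condition 2 has a derivation of inconsistency of smaller height. This contradicts minimality if x′ R v′, and contradicts (S3) if v′ ∈ V.

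Hence the range of R lies in V, and R ∪ ≼ is a simulation. ∎

We now apply W to classes of states. Write NC for the class of states all of whose successors lie in C, so that C W C′ = C′ ∪ (C ∩ N(C W C′)).

**Lemma 8.** The class ⟦⊥⟧ is empty, ⟦true⟧ contains every state, and

- ⟦τ.p⟧ = ⟦p⟧ and ⟦p∨q⟧ = ⟦p⟧ ∪ ⟦q⟧;
- ⟦p∧q⟧ = ⟦p⟧ ∩ ⟦q⟧;
- ⟦r⊙(pϖq)⟧ = ⟦r⟧ ∩ N(⟦p⟧ W ⟦q⟧) and ⟦pϖq⟧ = ⟦p⟧ W ⟦q⟧;
- ⟦r△p⟧ = ⟦r⟧ ∩ N(⟦p⟧ W ∅) and ⟦♯p⟧ = ⟦p⟧ W ∅.

Moreover, ⟦[φ]⟧ = ‖φ‖ for every φ ∈ ℓ.

*Proof.* The cases ⊥, true, τ.p and ∨ are immediate from the rules.

*Conjunction.* The members of st(p∧q) are the consistent terms v∧w with v ∈ st(p) and w ∈ st(q). Their successors have the same form, and both projections are simulations. Conversely, Lemma 7 applies to {(x,v∧w) : v,w ∈ V, x ≼ v, x ≼ w}. So, for v,w ∈ V,

$$x\preccurlyeq v\text{ and }x\preccurlyeq w\iff v\wedge w\in V\text{ and }x\preccurlyeq v\wedge w.\tag{5}$$

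*The operator ⊙.* Abbreviate v⊙(pϖq) to v°, and put C = N(⟦p⟧ W ⟦q⟧). The members of st(r°) are the consistent terms v° with v ∈ st(r). The a-successors of v° are the consistent terms among

v′∧w with w ∈ st(q), and (v′∧u)° with u ∈ st(p),

where v →_a v′.

By (5), the relation {(v°,y) : v° ∈ V, v ≼ y} ∪ ≼ is a simulation. Hence v° ≼ v. Each successor of v° therefore either lies in ⟦q⟧, or lies in ⟦p⟧ and again has the form (·)°. So v° ∈ C. Since C is downward closed under ≼, we obtain ⟦r°⟧ ⊆ ⟦r⟧ ∩ C.

For the converse, apply Lemma 7 to R = {(x,v°) : v ∈ V, x ≼ v, x ∈ C}. Given x →_a x′, choose v →_a v′ with x′ ≼ v′.

- If x′ ∈ ⟦q⟧, then (5) gives x′ ≼ v′∧w ∈ V for some w ∈ st(q).
- Otherwise x′ ∈ ⟦p⟧ ∩ C, and (5) gives x′ R (v′∧u)° for some u ∈ st(p).

*The other operators.* The proof for △ is the same with the successors v′∧w removed. The terms ♯p and p△p have the same steps and the same grounds for inconsistency. The only steps of pϖq are τ-steps to q and to p⊙(pϖq). The remaining equations follow.

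*The map [·].* It sends tt, ff, ∧, ∨, □ and W to true, ⊥, ∧, ∨, ♯ and ϖ. It sends en(a), dis(a) and [a]φ to disjunctions, over the appropriate sets B, of terms of two kinds [1, Definitions 6.3 and 8.3]:

- □_{b∈B} b.true, which denotes the states labelled B;
- (□_{b∈B∖{a}} b.true) □ a.[φ] with a ∈ B, which denotes the states labelled B whose a-successors all lie in ⟦[φ]⟧.

Induction on φ now gives ⟦[φ]⟧ = ‖φ‖. ∎

### 6.2 Finite presentations

A *presentation* of a class is a finite ready structure K with a set K₀ of initial states such that the class equals ↓K₀. Call it *logical* if each s ∈ K comes with a formula φ_s ∈ ℓ defining ↓{s}.

**Lemma 9.** A presentation of ⟦p⟧ is computable from p. If p contains no parallel composition, a logical presentation is computable.

*Proof.* We use induction on p. For 0, ⊥ and true, take st(p), with φ_s = λ(s). The cases τ.p and p∨q follow from Lemma 8, using disjoint union.

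To *prune* a finite graph, repeatedly delete states that lack an a-successor for some a in their label. If a relation from a structure into the graph satisfies the simulation conditions, no state in its range is deleted.

*Conjunction.* Take the synchronous product on pairs with equal labels, and prune it. Then x ≼ s and x ≼ t iff (s,t) survives and x ≼ (s,t). The initial states are the surviving pairs of initial states, and φ_{(s,t)} = φ_s ∧ φ_t.

*Temporal operators.* By Lemma 8, it suffices to present ↓K_r ∩ C, where C = N(↓K_p W ↓K_q) and K_r, K_p, K_q are subsets of one finite structure K.

Take as states all pairs (T,b), where b ∈ {0,1} and T ⊆ K is a nonempty set of states with a common label. This is also the label of (T,b). Put (T,b) →_a (T′,b′) if both of the following hold:

- every s ∈ T has an a-successor in T′;
- if b = 1, then either T′ meets K_q, or T′ meets K_p and b′ = 1.

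Prune this graph. We claim that (T,b) survives and x ≼ (T,b) iff

$$x\preccurlyeq s\text{ for all }s\in T,\quad\text{and}\quad x\in C\text{ if }b=1.\tag{6}$$

Condition (6) satisfies the simulation conditions: answer x →_a x′ with T′ = {s ∈ K : x′ ≼ s}, and with b′ = 1 iff x′ ∈ C.

Conversely, {((T,b),s) : s ∈ T} is a simulation. So each successor of a surviving state (T,1) either lies in ↓K_q, or lies in ↓K_p and has second component 1. Hence (T,1) ∈ C, which proves the claim.

The initial states are the surviving (T,1) such that T meets K_r. If K is logical, then (6) is expressed by an ℓ-formula.

*Visible prefix.* If ⟦p⟧ is empty, so is ⟦a.p⟧. Otherwise add a new state labelled {a} whose successors are the old initial states, and make it the only initial state.

*Choice and parallel composition.* For ∘ ∈ {□, ∥_A}, Lemmas 3.1–3.3 of [1] give

st(p∘q) = {v∘w : v ∈ st(p), w ∈ st(q)}.

In V, the successors of v□w are those of v together with those of w. The successors of v∥_A w are given by the usual product, which synchronises on A and interleaves elsewhere.

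Both operations on states are monotone for ≼, because the label of the result depends only on the labels of the operands. We may therefore apply them to the finite presentations. For □, this adds new initial states s□t to the disjoint union.

Each new state s in the prefix and choice constructions has only old successors. It is therefore defined by λ(s) ∧ ⋀_a [a] ⋁_{s→_a s′} φ_{s′}. Thus every construction other than ∥_A preserves logical presentations. ∎

### 6.3 Parts (a)–(c)

**(a)** We show that both (E1) and (E2) are equivalent to

$$[\![p]\!]=\|\varphi\|.\tag{7}$$

By (4) and Lemma 8, p ⊑ [ψ] iff p ⊨ ψ. Also, φ ⊨ ψ over terms iff ‖φ‖ ⊆ ‖ψ‖, as one sees by testing the term [φ]. So (7) implies (E1) and (E2). Condition (E1), applied to q = p and to q = [φ], gives (7).

Now assume (E2). Taking ψ = φ gives ⟦p⟧ ⊆ ‖φ‖. Let (K,K₀) present ⟦p⟧, and define

h₀(s) = λ(s), and h_{n+1}(s) = λ(s) ∧ ⋀_a [a] ⋁_{s→_a s′} h_n(s′).

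The term p satisfies ⋁_{s∈K₀} h_n(s) for every n. By (E2), so does every x ∈ ‖φ‖.

Since K is finite and h_{n+1}(s) implies h_n(s), the relation {(x,s) : x ⊨ h_n(s) for all n} is a simulation. For the same reason, it relates each x ∈ ‖φ‖ to some member of K₀. This proves (7).

**(b)** The classes ↓{s}, for s ∈ K, form the greatest solution of the equations

Y_s = λ(s) ∧ ⋀_a [a] ⋁_{s→_a s′} Y_{s′}.

So ⟦p⟧ and its complement are effectively μ-calculus definable for every term p.

By (4) and Lemma 8, p ⊑ [φ] ⊑ q holds iff φ separates ⟦p⟧ from the complement of ⟦q⟧. Theorem 2 decides whether such a φ exists, and constructs one if it does. The case q = p is exactly (7).

**(c)** A logical presentation gives the characteristic formula ⋁_{s∈K₀} φ_s. So 𝒟 contains every term without parallel composition.

Every member of 𝒟 denotes the same class as some term [φ], which contains no parallel composition. By Lemma 8 and the proof of Lemma 9, the class denoted by a compound term depends only on the classes denoted by its operands. The closure assertion follows.

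### 6.4 Part (d)

**Lemma 10.** Let z, y₀, y₁, … be states. Suppose that each y_j with j ≥ 1 has one transition to y_{j−1}, and that all its other transitions lead to z. Suppose also that the actions on these transitions depend only on j mod d. Then, for every φ ∈ ℓ, the truth value of φ at y_j is eventually periodic with period d.

*Proof.* Use induction on φ. Only the case φ = φ₁ W φ₂ needs an argument. For large j, the truth value at y_j is a monotone function of the truth value at y_{j−1}, and this function depends only on j mod d. A composite of d consecutive such functions is a monotone map {0,1} → {0,1}, and every such map is idempotent. ∎

In both cases below, a and b are distinct actions and e = 0 ∨ a.true. The terms p and q contain no parallel composition, so they belong to 𝒟. Their presentations follow from Lemma 8, with 0 denoting a deadlocked state.

**Case A ≠ ∅.** Choose b ∈ A, and put

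p = e ∧ ♯( 0 ∨ a.(a.e □ b.0) ∨ (a.true □ b.true) ).

The class ⟦p⟧ has a presentation with initial states 0 and s, and transitions

s →_a s′, s′ →_a s, s′ →_a 0, s′ →_b 0.

Let q = ♯(a.true) if a ∈ A, and q = 0 otherwise. Composition with q blocks b and allows a. Therefore the chain y_j = a^j.0 belongs to ⟦p ∥_A q⟧ iff j is even. By Lemma 10 with d = 1, we have p ∥_A q ∉ 𝒟.

**Case A = ∅.** Let run = ♯(a.true □ b.true). It is presented by one state z with an a-loop and a b-loop. Put

p = e ∧ ♯(0 ∨ a.b.b.e ∨ b.true), and q = ♯(0 ∨ (a.true □ b.run)).

They have the following presentations:

- for p, initial states 0 and s, with s →_a s′ →_b s″, s″ →_b s and s″ →_b 0;
- for q, initial states 0 and t, with t →_a t, t →_a 0, t →_a z and t →_b z.

Let y₀ be deadlocked. For j ≥ 1, give y_j a transition to y_{j−1}, labelled a if j is odd and b if j is even, and let the other of these two actions lead to z. The path from y_{2n+1} to y₀ spells (ab)ⁿa. We claim that

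y_{2n+1} ∈ ⟦p ∥_∅ q⟧ iff n is even.

A matching path must end in 0∥0. Its right component therefore never enters z, and so never performs b. The left component performs all n occurrences of b on its way to 0, so n is even.

Conversely, let n be even. Match each block abab by giving its second a to the loop at t, and its other three letters to the left component. Let the left component finish in 0, and match the final a by t →_a 0. Before that last step the right component is t, so the ready set is {a,b}, as required. Every side transition to z is matched by moving t to z, since z ≼ r ∥_∅ z for every state r of the left component.

This proves the claim. By Lemma 10 with d = 2, we have p ∥_∅ q ∉ 𝒟. The proof of Theorem 1 is complete. ∎

## References

1. Z. Zhu, Y. Zhang, J. Zhang. *Merging process algebra and action-based computation tree logic.* arXiv:1212.6813.
2. G. Lüttgen, W. Vogler. *Safe reasoning with Logic LTS.* Theoretical Computer Science 412 (2011), 3337–3357.
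3. Y. Zhang, Z. Zhu, J. Zhang. *Greatest solutions of equations in CLL_R and its application.* arXiv:1411.0756.
4. M. Maidl. *The common fragment of CTL and LTL.* FOCS 2000.
5. M. Bojańczyk. *The common fragment of ACTL and LTL.* FoSSaCS 2008.
6. M. Benerecetti, D. Della Monica, A. Matteo, F. Mogavero, G. Puppis. *Deciding the common fragment of CTL with past and LTL.* MFCS 2026; arXiv:2606.30405.
7. M. Otto. *Eliminating recursion in the μ-calculus.* STACS 1999.
8. J. C. Jung, J. Kołodziejski. *The complexity of defining and separating fixpoint formulae in modal logic.* arXiv:2509.24583.
9. O. Grumberg, D. E. Long. *Model checking and modular verification.* ACM TOPLAS 16(3), 1994.
10. T. Colcombet, C. Löding. *The non-deterministic Mostowski hierarchy and distance-parity automata.* ICALP 2008.
11. M. Bojańczyk. *Star height via games.* LICS 2015.
12. D. Janin, I. Walukiewicz. *Automata for the modal μ-calculus and related results.* MFCS 1995.
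13. N. Piterman. *From nondeterministic Büchi and Streett automata to deterministic parity automata.* Logical Methods in Computer Science 3(3), 2007.
14. N. Piterman, A. Pnueli. *Faster solutions of Rabin and Streett games.* LICS 2006.
15. D. Kuperberg. *Positive first-order logic on words and graphs.* Logical Methods in Computer Science 19(3), 2023; arXiv:2201.11619.
16. D. Kuperberg, Q. Moreau. *Positive and monotone fragments of FO and LTL.* arXiv:2406.17693.
17. V. Diekert, P. Gastin. *First-order definable languages.* In *Logic and Automata: History and Perspectives*, Amsterdam University Press, 2008.
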